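\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cT}{\mathcal T}
\newcommand{\ab}{\bar\alpha}

\title{One Induction Yields the Competitive Ratio 1.2259 of WSRPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Weighted shortest remaining processing time first} (WSRPT) is the natural online rule for minimizing the total weighted completion time on one machine with preemption. Jamalabadi and Schwiegelshohn obtained its tight competitive ratio, $1.2259$ to four decimals, by transforming an arbitrary instance step by step into a worst case.

We give a direct proof that leaves the instance unchanged. An identity expresses the difference between WSRPT and any other schedule as a sum over a forest of jobs, and one induction on this forest bounds the sum. We find that the ratio is larger than $1.2259$ and at most $1.22595$.
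\end{abstract}

\section{Introduction}

Two classical priority rules are optimal on a single machine. If all jobs are available at time $0$, sequencing them by nonincreasing ratio of weight $w_j$ to processing time $p_j$ minimizes the total weighted completion time $\sum w_jC_j$ \cite{Smi56}. If the jobs have release dates $r_j$ and equal weights, and preemption is allowed, it is optimal always to run a job with the least remaining processing time $p_j(t)$ \cite{Sch68}.

The WSRPT algorithm merges the two rules: at time $t$ it runs a released, unfinished job that maximizes $w_j/p_j(t)$. It needs no knowledge of future jobs. The main theorem of Jamalabadi and Schwiegelshohn \cite{JS23} states that its competitive ratio is $1.2259$ and that this value is tight.

\subsection{Our Contribution and Techniques}

We prove that the competitive ratio of WSRPT lies in $(1.2259,\,1.22595]$, however ties are broken. The constant in \cite{JS23} is a numerical optimum given to four decimals, so this is their theorem, including tightness. Our lower bound also shows that the constant must be read as a rounded value.

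The upper bound has two ingredients. The first is an identity: compared with any other schedule, WSRPT loses only through jobs that arrive after a partly executed job has gained priority. This relation arranges the jobs in a forest. The second is an inequality for subtrees of the forest, which we prove by induction.

We never have to determine the shape of a worst instance or of an optimal schedule. The reduction to equality instances, the splitting of jobs, the exchange arguments and the optimization over several parameters in \cite{JS23} all become unnecessary. Some computation remains, namely six inequalities in one variable that can be checked with a pocket calculator.

\subsection{Related Work}

Megow \cite{Meg06} placed the ratio of WSRPT between $1.2106$ and $2$, and Xiong and Chung \cite{XiC12} raised the lower end to $1.2157$. Sitters \cite{Sit10} achieved $1.5651$ with another rule. Besides the theorem treated here, \cite{JS23} proves a lower bound of $1.1038$ for all deterministic algorithms, which we do not revisit. The construction in Section~\ref{sec:lb}, two nested long jobs with a stream of small jobs, is due to \cite{JS23}; we only choose other parameters. Their basic scenario also motivates our function $\beta$.

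The identity combines known tools. Mean busy times and the decomposition of the objective by thresholds on $w_j/p_j$ appear in Goemans et al.\ \cite{GQSSW02}. The same decomposition underlies the proofs of the Kawaguchi--Kyan bound by Schwiegelshohn \cite{Sch11} and by von Aspern, Schulz and Vairo \cite{ASV26}; the latter likewise replace instance transformations by a direct bound. Charging each job with the cost increase caused by its arrival is standard in dual fitting \cite{AGK12}.

\section{WSRPT Algorithm}

Jobs of weight $0$ never delay other jobs, so we assume $w_j>0$. We call $\rho_j=w_j/p_j$ the \emph{density} of $J_j$ and $w_j/p_j(t)$ its \emph{Smith ratio}. The Smith ratio grows while the job runs and is constant otherwise. WSRPT starts $J_j$ at time $S_j$ and completes it at time $C_j$.

Fix any feasible \emph{reference schedule}. It processes $J_j$ on a set of times $U_j$, has executed $y_j(t)$ units of it by time $t$, and completes it at $C_j^*$. For a job set $N$ let $U(N)=\bigcup_{j\in N}U_j$. Integration by parts gives
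\begin{equation}\label{eq:pi}
w_jC_j^*-\pi_j=\rho_j\Big(\int_{U_j}t\,dt+\frac{p_j^2}{2}\Big),
\qquad\text{where }\ \pi_j=\rho_j\int_{[0,C_j^*]\setminus U_j}y_j(t)\,dt\ge0 .
\end{equation}

\begin{definition}
A \emph{block} of level $\rho>0$ is a maximal interval in which WSRPT runs jobs of Smith ratio at least $\rho$. Its \emph{members} are the jobs of density at least $\rho$ that run in it.
\end{definition}

We disregard the finitely many levels that occur as a Smith ratio at a release or completion time. The members of a block are released and completed within it. Any other job that runs in the block must have raised its Smith ratio to $\rho$ by running, and this event opens the block. So there is at most one such job $J_k$, the \emph{leader}. It enters with $b=w_k/\rho$ units left and completes within the block. We put $b=0$ if there is no leader. For a block with start $s$ and member set $N$, let $h(t)$ be the measure of $[s,t]\setminus U(N)$.

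\begin{lemma}\label{lem:id}
$\displaystyle \sum_j w_jC_j=\sum_j(w_jC_j^*-\pi_j)+\int_0^\infty\sum_{\text{blocks of level }\rho}\ \int_{U(N)}\big(b-h(t)\big)\,dt\,d\rho .$
\end{lemma}

\begin{proof}
Number the jobs in order of release. Between releases WSRPT follows the order of the Smith ratios. Hence the arrival of $J_j$ increases the cost of scheduling the known jobs by
\[
w_j(r_j+p_j)+\sum_{i<j}\min\{w_jp_i(r_j),\,w_ip_j\}=p_j\int_0^{\rho_j}\big(r_j+p_j+V_j(\rho)\big)\,d\rho,
\]
where $V_j(\rho)$ is the work left at time $r_j$ of the earlier jobs with Smith ratio at least $\rho$. In the block of level $\rho$ with member $J_j$ we have $r_j+V_j(\rho)=s+b+\sum_{i\in N,\,i<j}p_i$. With $P=\sum_Np_j$, this block therefore contributes $(s+b)P+P^2/2+\sum_Np_j^2/2$ in total. Now substitute $sP+P^2/2=\int_{U(N)}(t-h(t))\,dt$, integrate over $\rho$, and apply \eqref{eq:pi}.
\end{proof}

A job $J_k$ leads one block at every level $\rho>\rho_k$, and these blocks shrink as $\rho$ grows. Let $\cT_k$ consist of $J_k$ and all their members, and let $L_k$ be its total processing time. WSRPT executes exactly $\cT_k$ during $[S_k,S_k+L_k]$, and no job of $\cT_k$ other than $J_k$ is released before $S_k$.

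Blocks are nested or disjoint and have at most one leader. Hence the sets $\cT_k$ are the subtrees of a forest, and each child $J_i$ of $J_k$ has a threshold $\lambda_i\in(\rho_k,\rho_i]$: the block led by $J_k$ contains all of $\cT_i$ at levels below $\lambda_i$ and none of it at higher levels. For $t\in U(\cT_i)$, the blocks led by $J_k$ contribute
\begin{equation}\label{eq:g}
g_k(t)=\int_{\rho_k}^{\lambda_i}\Big(\frac{w_k}{\rho}-h(t)\Big)\,d\rho
\end{equation}
to the last term in Lemma~\ref{lem:id}. Blocks without a leader contribute at most $0$.

\section{Analysis}

Let $R=1.22595$, $c=R-1$, $\alpha=0.42$ and $\ab=0.4692$. The last constant is chosen so that
\begin{equation}\label{eq:ab}
\ln\lambda-c\le\ab(\lambda-1)\qquad\text{for all }\lambda\ge1,
\end{equation}
which need only be checked at $\lambda=1/\ab$. Define the \emph{excess} of a subtree by
\[
F_k=\sum_{j\in\cT_k}\Big(\int_{U(\cT_j)\setminus U_j}g_j(t)\,dt-c\,w_jC_j^*-\pi_j\Big).
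\]
By Lemma~\ref{lem:id}, $\sum w_jC_j-R\sum w_jC_j^*$ is at most the sum of $F_k$ over the roots. We show $F_k\le0$ by proving a stronger statement. In it, $a$ stands for the excess that each unit of work in $\cT_k$ creates at the ancestors of $J_k$. Put
\[
\Lambda_\rho(s,a)=\max\{0,\ 1.5\,s\,(a-\alpha\rho s),\ 8\,s\,(a-0.449\,\rho s)\}.
\]
This function is nondecreasing in $a$ and nonincreasing in $\rho$. Where it is positive and $a\le\ab\rho s$, it decreases in $s$ at a rate of at least $\rho s/2$.

\begin{lemma}\label{lem:main}
For every job $J_k$ and every $a\in[0,\ab\rho_kr_k]$,
\[
F_k+\int_{U(\cT_k)}\min\{a,c\rho_kt\}\,dt\le\Lambda_{\rho_k}(S_k,a).
\]
\end{lemma}

The proof is by induction from the leaves. We first write the left side as an integral over time. We then bound it in two scenarios:
\begin{description}
\item[Basic scenario] No child contributes anything beyond this integral.
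\item[Nested scenario] One child contributes more, but pays for it by interrupting $J_k$.
\end{description}

\subsection{The Induction Step}

Assume Lemma~\ref{lem:main} for the children of $J_k$, and scale so that $p_k=w_k=1$. Write $C=C_k^*$, $y=y_k$, $g=g_k$, $\Lambda=\Lambda_1$, and set
\[
r=a/\ab\le r_k,\qquad \sigma=\min\{S_k,\,a/\alpha\},\qquad T=1+\sigma .
\]
Then $r\le\sigma\le a/\alpha\le1.118\,r$ and $\Lambda(\sigma,a)=\Lambda(S_k,a)$. For a child $J_i$ let $x_i=1-1/\lambda_i$. This is the amount of $J_k$ that WSRPT has executed when its Smith ratio reaches $\lambda_i$. We use two facts.
\begin{enumerate}
\item[(A)] We have $r_i\ge S_k+x_i$. To the right side we may add $L_j$ for every child $J_j$ with $x_j<x_i$ that starts before $C_k$. Indeed, $\lambda_j$ is at least the Smith ratio of $J_k$ at time $S_j$, so $\cT_j$ runs before that ratio reaches $\lambda_i$.
\item[(B)] The integrand in \eqref{eq:g} is at most $1/\rho$. For $t>C$, at all levels below $\lambda_i$, it is also at most $D_i=r_i-r-x_i$. Indeed, if the block starts at $s$, then $h(t)\ge1-(s-r_k)$, so $b-h(t)$ is at most the time that $J_k$ has waited in WSRPT before $s$.
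\end{enumerate}

For each child put
\begin{align*}
a_i&=\max\{a+\ln\lambda_i-c-y(r_i),\ \ a+\alpha(\lambda_i-1)r_i,\ \ \alpha\lambda_ir_i\},\\
X_i&=F_i+\int_{U(\cT_i)}\min\{a_i,c\lambda_it\}\,dt .
\end{align*}
By \eqref{eq:ab} and (A), $a_i\le\ab\lambda_ir_i$. The induction hypothesis, applied with $a_i$ and with $\min\{a_i,\alpha\lambda_iS_i\}$, gives
\begin{equation}\label{eq:X}
X_i\le\Lambda_{\lambda_i}(S_i,a_i)\qquad\text{and}\qquad X_i\le(a_i-\alpha\lambda_iS_i)^+L_i .
\end{equation}

Call $J_i$ \emph{active} if $X_i>0$. An active child has $a_i>\alpha\lambda_iS_i$. It also has $L_i>cS_i$. Otherwise every leader in $\cT_i$ has $b\le L_i\le ct$ for $t\ge S_i$, so the $g$-terms of $F_i$ at a time $t\in U_j$ sum to at most $(\rho_j-\rho_i)ct$; then $F_i\le-c\rho_i\int_{U(\cT_i)}t\,dt$ and $X_i\le0$. We call an active child \emph{early} if $a_i$ equals the second term of its definition, and \emph{late} otherwise. For a late child, $a_i$ equals the first term.

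For $t\ge r$ outside $U_k$, define $v(t)=a+g(t)-\min\{a_i,c\lambda_it\}$ if $t\in U(\cT_i)$, and $v(t)=(a-ct)^+$ if $t\notin U(\cT_k)$. Since $\min\{a,ct\}=a-(a-ct)^+$, Lemma~\ref{lem:main} claims that
\begin{equation}\label{eq:goal}
Y:=a-cC+\int_{[r,C]\setminus U_k}(v-y)\,dt+\int_C^\infty v\,dt+\sum_iX_i-\frac{(a-cr)^2}{2c}\ \le\ \Lambda(\sigma,a).
\end{equation}

We compare $v$ with the function
\[
\beta(t)=\max\{a+\ln\rho-c\rho t:\ \rho\ge1,\ T-1/\rho\le t\}\quad(t\ge\sigma),\qquad \beta(t)=a-ct\quad(t<\sigma).
\]
The comparison rests on the following consequence of (A):
\begin{equation}\label{eq:env}
v(t)=(a-ct)^+,\quad\text{or}\quad t\in U(\cT_i)\text{ for a child with }\sigma+x_i\le t .
\end{equation}

\begin{lemma}\label{lem:early}
Inequality \eqref{eq:goal} holds if $\sigma\ge2.4$. Otherwise we may assume that no child is early. This may raise $\sigma$ to $a/\alpha$ and reset some values $v(t)$ to $(a-ct)^+$, but it preserves \eqref{eq:env}.
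\end{lemma}

\begin{proof}
An early child $J_j$ has $X_j\le\Lambda(S_j,a)$ by \eqref{eq:X}, and thus $S_j<\sigma':=a/\alpha$. Its subtree ends after $RS_j\ge\sigma'$, so there is no second early child. From $S_j\ge\sigma+x_j$ we get
\begin{equation}\label{eq:early}
x_j\le0.118\,\sigma\qquad\text{and}\qquad X_j+\sigma x_j/2\le\Lambda(\sigma,a).
\end{equation}

Let $\sigma\ge2.4$. Then $\alpha r_i\ge1$, so $a_i\ge a+\ln\lambda_i$ for all children and none is late. Hence $v(t)\le(a-ct)^++\gamma(t)$ with $\gamma(t)=\beta(t)-(a-ct)$. Integrating level by level and using $T\ge3.4$, we find
\[
\int_\sigma^\infty\gamma\,dt=\frac1{2c}\int_1^\infty\big((R/\rho-cT)^+\big)^2d\rho\le\frac{0.46^2\cdot0.6}{6c}<\frac c2 ,
\]
because $R/\rho-cT$ is convex, below $0.46$ at $\rho=1$ and negative at $\rho=1.6$. Moreover $a-cC-\int_{U_k}(a-ct)^+dt\le\int_{U_k}ct\,dt-cC\le-c/2$. Together with \eqref{eq:early} this gives \eqref{eq:goal}.

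Now let $\sigma<2.4$ and let $J_j$ be early. Then $S_j<S_k+1\le C_k$ and $L_j>c\sigma\ge\sigma'-\sigma$. By (A), condition \eqref{eq:env} with $\sigma'$ in place of $\sigma$ can fail only for children with $x_i\le x_j$, and only at times in $[\sigma,\sigma'+x_j]$. At such times $v(t)\le(a-ct)^++\ln\lambda_j$, and $\ln\lambda_j\le2x_j$ since $x_j<0.29$. Resetting these values lowers $Y$ by at most $2x_j\cdot0.236\,\sigma\le\sigma x_j/2$. If we also drop $X_j$, the total decrease is at most $\Lambda(\sigma,a)$ by \eqref{eq:early}. It remains to bound the new $Y$ by $0=\Lambda(\sigma',a)$.
\end{proof}

From now on $r<2.4$, $\sigma<2.7$ and $a<R$. We have $v=\beta$ on $[r,\sigma)\setminus U_k$, and we claim that for $t\ge\sigma$
\begin{equation}\label{eq:v}
v(t)\le\begin{cases}
\max\big\{\beta(t),\ \min\{c+y(t),\,\max_{[\sigma,t]}\beta\}\big\}&\text{if }t<C,\\[2pt]
\max\{\beta(t),\,0\}&\text{if }t>C.
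\end{cases}
\end{equation}
This is clear if $v(t)=(a-ct)^+$, since $\beta(\sigma)\ge0$. Otherwise $v(t)$ is the larger of $a+g(t)-c\lambda_it$ and $a+g(t)-a_i$, where $g(t)\le\ln\lambda_i$. The first number is at most $\beta(t)$ by \eqref{eq:env}. The second is at most $c+y(t)$. It is also at most $\beta(\sigma+x_i)$, because $c(\sigma+x_i)\le\alpha r_i$.

For $t>C$ we must show $a+g(t)\le a_i$. By (B), $g(t)\le D_i(\lambda_i-1)$, which suffices if $D_i\le\alpha r_i$. Otherwise $r<0.58\,r_i$. Then $g(t)/\lambda_i\le\min\{1/e,D_ix_i\}\le\sqrt{D_ix_i/e}\le(r_i-r)/3$ gives $a+g(t)\le\alpha\lambda_ir_i$. This proves \eqref{eq:v}.

\subsection{Basic Scenario}

We first describe $\beta$. The maximizing level is $\rho=1/(T-t)$ on $[\sigma,T/R]$, then $1/(ct)$ until time $1/c$, and then $1$. After $T/R$ we have $\beta'\le-c$. On $[\sigma,T/R]$ we have $\beta'=\rho(1-cT\rho)$ and
\begin{equation}\label{eq:psi}
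\beta(t)=\psi(t/T)-\delta,\qquad \psi(\theta)=-\ln(1-\theta)-\frac{c\,\theta}{1-\theta},\qquad \delta=\ln T-a\in[0,0.29].
\end{equation}
So on $[\sigma,\infty)$ the function $\beta$ is unimodal with peak $t^*=(1-c)T$, and $\beta(t)+ct$ is unimodal with peak in $[t^*,T/R]$. Since $\beta(T/R)=\ln(R/c)-1-\delta>c$, the function $\beta$ falls to $c$ at time $E=e^{a-R}/c\in[T/R,1/c]$. Integration gives
\begin{equation}\label{eq:B}
B(\sigma,a):=a-cT+\int_\sigma^E(\beta-c)\,dt=1+a(1-\sigma)-cT-RT\ln\frac R{cT}+\frac{e^{a-R}}c .
\end{equation}
In Lemma~\ref{lem:num} we verify that
\begin{equation}\label{eq:Bbound}
B(\sigma,a)-\frac{(a-c\sigma)^2}{2c}\le\Lambda(\sigma,a).
\end{equation}

\begin{lemma}\label{lem:basic}
Inequality \eqref{eq:goal} holds if no child is active.
\end{lemma}

The idea is that the penalty $y$ pays for closing the gaps that $U_k$ leaves in the first integral of \eqref{eq:goal}. After that, only two positions of $J_k$ need to be examined.

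\begin{proof}
We need a version of $\beta$ with slope at most $1$. The function $\psi(\theta)-\theta$ decreases except between $\theta\approx0.345$ and $\theta\approx0.655$, where it rises from $-0.0409$ to $-0.0198$. At $0.75$ its value is $-0.0416$. So it exceeds its running minimum by less than $0.022$, and only within $[0.34,0.75]$. Let $\xi(t)$ be this excess at $\theta=t/T$ for $\sigma\le t\le0.75\,T$, and $0$ elsewhere. Then $\int\xi\,dt<0.01\,T$.

Put $\hat\beta=\beta-\xi$ on $[r,E]$ and $\hat\beta=c$ after $E$. Then $\hat\beta(t)-t$ is nonincreasing. Also $\hat\beta$ increases on $[\sigma,t^*]$ and equals $\beta$ on $[t^*,E]$.

For $t\in[r,C]\setminus U_k$ let $\tau=t-y(t)$. We claim that $v(t)-y(t)\le\hat\beta(\tau)+\xi(t)$. If $v(t)\le\beta(t)$, this follows from the slope bound. Otherwise \eqref{eq:v} gives $t>t^*$ and $v(t)-y(t)\le\min\{c,\hat\beta(t^*)-y(t)\}$. The first entry is at most $\hat\beta(\tau)$ if $\tau\ge t^*$, and the second is if $\tau<t^*$.

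The map $t\mapsto\tau$ carries $[r,C]\setminus U_k$ onto $[r,C-1]$ and preserves measure. Therefore $Y\le\Psi(C-1)$, where
\[
\Psi(\tau)=a-c(r+1)+\int_r^\tau(\hat\beta-c)\,dt+\int_{\tau+1}^\infty\beta^+dt+\int\xi\,dt-\frac{(a-cr)^2}{2c}.
\]
Its derivative is the minimum of $\hat\beta(\tau)-c$ and $(\hat\beta(\tau)+c\tau)-(\beta(\tau+1)+c(\tau+1))$. This is nonpositive for $\tau<\sigma$ and for $\tau>E$. On $[\sigma,E]$, each of the two expressions first increases and then stays nonnegative, by unimodality and $\tau+1\ge T$. Hence $\Psi$ is largest at $E$ or at $r$.

We have $\beta(E+1)\le\beta(E)-c=0$, so $\Psi(E)$ is the left side of \eqref{eq:Bbound}. For $\Psi(r)$ we use $\beta(t)\le a-1-\ln(ct)$ and obtain, with $a=\ab r$,
\[
\Psi(r)\le H(r):=\frac{e^{a-1}}c-ar+(1+r)\big(\ln(c+cr)-c\big)-\frac{(a-cr)^2}{2c}+0.01+0.012\,r .
\]
This is negative by Lemma~\ref{lem:num}.
\end{proof}

\subsection{Nested Scenario}

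\begin{lemma}\label{lem:nested}
Inequality \eqref{eq:goal} holds if some child is late.
\end{lemma}

\begin{proof}
Let $J_i$ be the late child that starts first. Write $\lambda,x,L$ for $\lambda_i,x_i,L_i$, and put $\bar y=y(r_i)$, $d=S_i-r-x\ge D_i$ and $s=\sigma+x$.

\emph{Position of the child.} Let $\omega(z)=\ln z-c-\alpha(z-1)$. We have $\omega(z)<\min\{0.062,\,0.027z\}$, and $\omega(z)>0$ only if $0.39<1-1/z<0.7$. The condition $a_i>\alpha\lambda S_i$ reads
\[
\omega\big(\lambda(1+r)\big)>\big(\ln(1+r)-\ab r\big)+\bar y+\alpha\lambda d .
\]
The three terms on the right are nonnegative, and the first exceeds $0.062$ for $0.14\le r\le2.4$. It follows that
\[
r<0.14,\quad \bar y<0.062,\quad d<0.074,\quad 0.39<r+x<0.8,\quad 1.43<\lambda<3.34,\quad x>0.3 .
\]
In particular $r_i\le S_i<1\le\min\{C,C_k\}$. A child that starts after $J_i$ has a $d$-value of at least $L>cS_i>0.088$. So $J_i$ is the only active child.

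By (A), $r_i\ge s$, and children with $x_j>x$ have $r_j\ge\sigma+x_j+L$. This remains true if Lemma~\ref{lem:early} has raised $\sigma$: the early child has an $x$-value below $0.02$ by \eqref{eq:early}, so its length can be added in (A). Hence \eqref{eq:v} holds with $\beta(t)$ replaced by $\beta_L(t)$, which is defined like $\beta(t)$ except that a level $\rho>\lambda$ is admitted only from time $t_\rho=T-1/\rho+L$ on.

\emph{Removing the dependence on $U_k$.} Let $t>C$ lie in $U(\cT_j)$ and apply (B) below level $\lambda$. If $\lambda_j\le\lambda$, then $a+g(t)-c\lambda_jt\le a+d(\lambda_j-1)-c\lambda_j<0$. Otherwise $g(t)\le\ln\lambda_j-\ln\lambda+d(\lambda-1)\le\ln\lambda_j-c-\bar y$. Since also $a<ct$, we get $v\le(\beta_L-c-\bar y)^+$ after $C$.

Write $cC$ as $c(r+1)$ plus a charge of $c$ on each time in $[r,C]\setminus U_k$. With this charge, the integrand in \eqref{eq:goal} is at most
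\[
\beta-c\ \text{ on }[r,s],\qquad(\beta_L-c)^+\ \text{ on }[s,r_i],\qquad(\beta_L-c-\bar y)^+\ \text{ after }r_i .
\]
The first bound uses $s<t^*$. To see this, put $\theta=s/T=1-1/(\lambda T)$ and
\[
w=a+\ln\lambda-c-\alpha\lambda s=\omega(\lambda T)-\delta .
\]
Then $w\ge a_i-\alpha\lambda S_i>0$, and so $0.39<\theta<0.7$.

Extending the first integral over $U_k\cap[r,s]$ loses at most $c\bar y$, because $\beta\ge0$ there. The third integral makes up for this, because $\beta_L(t)-c-\bar y\ge a_i-c\lambda t>0$ on $[r_i,\alpha S_i/c]$, an interval longer than $c$. Thus
\begin{equation}\label{eq:nested}
Y\le a-cT+\int_\sigma^s(\beta-c)\,dt+I(L)+X_i-\frac{(a-c\sigma)^2}{2c},\qquad I(L)=\int_s^\infty(\beta_L-c)^+dt .
\end{equation}

\emph{Length of the interruption.} Differentiation shows that $-I'(L)$ is the integral of $(1/\rho-ct_\rho)^+$ over the levels $\rho>\lambda$ with $a+\ln\rho-c\rho t_\rho>c$. This is nonincreasing in $L$, so $I$ is convex.

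For $L\ge L_0:=1.05\,T$ we have $s+L>1.44\,T>E$, so levels above $\lambda$ add nothing to $I$. Levels below $\lambda$ add nothing either: they are better than $\lambda$ only for $t>1/(c\lambda)$, where their value is at most $a+\ln\lambda-1\le\ln(\lambda T)-1<c$. As $w\le0.0492\,\lambda s$ by \eqref{eq:ab}, we obtain
\[
I(L)=\frac{((\alpha-c)\lambda s+w)^2}{2c\lambda}\le0.0834\,\lambda s^2+0.97\,sw\qquad(L\ge L_0).
\]

By \eqref{eq:X} and $1.5s\le L_0$, we have $X_i\le wL$ and $X_i\le\max\{wL_0,\,8s(w-0.029\lambda s)\}$. If $L\le L_0$, we use the first bound and maximize the convex function $I(L)+wL$ at $0$ or $L_0$. The endpoint $0$ turns the right side of \eqref{eq:nested} into the left side of \eqref{eq:Bbound}, and we are done. For the endpoint $L_0$, and for $L>L_0$, we get
\[
Y\le a-cT+\int_\sigma^s(\beta-c)\,dt+\mu\lambda s^2+(\nu s+\eta T)\,w
\]
with $(\mu,\nu,\eta)=(0.0834,\,0.97,\,1.05)$ or $(-0.1486,\,8.97,\,0)$.

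\emph{Reduction to one variable.} Let $Q_1$ and $Q_2$ be the following function $Q$ for these two triples:
\begin{align*}
K(\theta)&=\int_0^\theta(\psi-c)-c=\theta-c+(R-\theta)\ln(1-\theta),\\
Q(\theta)&=K(\theta)+\frac{\mu\theta^2}{1-\theta}+(\nu\theta+\eta)\,\omega\Big(\frac1{1-\theta}\Big).
\end{align*}
By \eqref{eq:psi} and $\psi\ge0$ on $[0,\theta]$, our bound implies $Y\le T\,Q(\theta)+a+c\sigma-\delta(x+\nu s+\eta T)$. Here $a+c\sigma\le0.7\sigma$ and $x+\nu s+\eta T>1.7$. Moreover $\delta\ge0.45\sigma$, since $\sigma<0.16$. So $Y\le T\,Q(\theta)$, which is negative by Lemma~\ref{lem:num}.
\end{proof}

\subsection{Numerical Verification}

\begin{lemma}\label{lem:num}
Inequality \eqref{eq:Bbound} holds for $0\le\sigma\le2.7$ and $\alpha\sigma\le a\le\ab\sigma$. Further, $H<0$ on $[0,2.7]$, and $Q_1,Q_2<0$ on $[0.39,0.7]$.
\end{lemma}

\begin{proof}
The closed form of $B$ is convex in $a$. On an $a$-interval of length at most $0.036\sigma$, the parabola $(a-c\sigma)^2/(2c)$ lies at most $0.00072\sigma^2$ below its chord. Hence \eqref{eq:Bbound} follows by interpolation once the functions
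\begin{gather*}
G_1(\sigma)=B(\sigma,0.42\sigma)-0.0826\sigma^2,\qquad G_2(\sigma)=B(\sigma,0.456\sigma)-0.17\sigma^2,\\
G_3(\sigma)=B(\sigma,0.4692\sigma)-0.291\sigma^2
\end{gather*}
are negative on $[0,2.7]$.

For each of the six functions $f$, the set where $f''\le0$ is an interval. For $G_1,G_2,G_3$ and $H$ this holds because $f''(t)$ is convex: it is a constant plus positive multiples of $1/(1+t)$ and of an exponential. For $Q_1$ and $Q_2$ it holds because, with $u=1-\theta$,
\[
u^3Q''=(1+\nu)u^2+(\nu+\eta-c)u+2\mu-2\alpha(\nu+\eta)
\]
increases in $u$. On the concave part, $f$ lies below its tangent at any point $t_0$ with $f''(t_0)<0$. On each convex part, $f$ is largest at an end. So it suffices that $f$ is negative at both ends of its domain and that one such tangent is negative on the domain. Table~\ref{tab} shows both.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{llllllll}
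\toprule
$f$ & domain & left end & right end & $t_0$ & $f(t_0)$ & $f'(t_0)$ & $f''(t_0)$\\
\midrule
$G_1$ & $[0,2.7]$ & $-0.00036$ & $-0.066$ & $1.34$ & $-0.00074$ & $-0.00029$ & $-0.08$\\
$G_2$ & $[0,2.7]$ & $-0.00036$ & $-0.46$ & $0.476$ & $-0.00020$ & $-0.00006$ & $-0.09$\\
$G_3$ & $[0,2.7]$ & $-0.00036$ & $-1.24$ & $0.095$ & $-0.000036$ & $-0.000045$ & $-0.10$\\
$H$ & $[0,2.7]$ & $-0.075$ & $-0.052$ & $1.1$ & $-0.015$ & $+0.0002$ & $-0.12$\\
$Q_1$ & $[0.39,0.7]$ & $-0.23$ & $-0.026$ & $0.655$ & $-0.0060$ & $+0.004$ & $-16$\\
$Q_2$ & $[0.39,0.7]$ & $-0.29$ & $-0.41$ & $0.585$ & $-0.0046$ & $+0.020$ & $-35$\\
\bottomrule
\end{tabular}
\caption{\label{tab}Rounded values used in Lemma~\ref{lem:num}.}
\end{table}

Lemmas~\ref{lem:early}--\ref{lem:num} complete the induction step and so prove Lemma~\ref{lem:main}. We take an optimal schedule as the reference and apply Lemma~\ref{lem:main} with $a=0$ to every root. Then $F_k\le0$ for all roots, and Lemma~\ref{lem:id} yields the upper bound.

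\begin{theorem}\label{thm:ub}
On every instance and with any tie breaking, the total weighted completion time of WSRPT is at most $1.22595$ times the optimum.
\end{theorem}

\section{Lower Bound}\label{sec:lb}

Lemma~\ref{lem:id} also evaluates the nested instance of \cite{JS23} in closed form. In this section $R=1.2259$ and $c=0.2259$, also in the formulas for $B$ and $K$.

\begin{theorem}\label{thm:lb}
With any tie breaking, the competitive ratio of WSRPT exceeds $1.2259$.
\end{theorem}

\begin{proof}
Let $x=0.542$, $\lambda=1/(1-x)$ and $p=14$. Put $\sigma=x/p$, $a=(\ln\lambda-c)/(\lambda p)$ and $E=e^{a-R}/c$, and define
\[
\varrho(t)=\frac1{1-t}\ \text{ on }[0,x],\qquad \varrho(t)=\frac{\lambda p}{\max\{x+p-t,\ ct\}}\ \text{ on }[x,pE].
\]
Job $J_1$ is released at $0$ with length $1$ and density $1+\varepsilon$. Job $J_2$ is released at $x$ with length $p$ and density $(1+2\varepsilon)\lambda$. Cut $[0,x]$ and $[x,pE]$ into slots of length at most $\varepsilon$. For each slot add a small job of the same length. Its density is the minimum of $\varrho$ on the slot, and it is released when $\varrho$ first takes that value.

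The reference schedule runs each small job in its slot, then $J_2$, then $J_1$. It has no preemption, so all $\pi_j$ vanish. WSRPT is forced to run $J_1$ until time $x$ and then to complete $J_2$. By that time all jobs have been released.

Let $\varepsilon\to0$. At each level only one block has members. It is led by $J_1$ for $1<\rho<\lambda$ and by $J_2$ for $\rho>\lambda$. Since $\varrho$ is unimodal and $\varrho(pE)>\lambda$, the members fill an interval of the reference schedule that begins with the block. Thus $h=0$ in the limit. With $M=pE+p-x$, Lemma~\ref{lem:id} shows that $\sum w_jC_j-R\sum w_jC_j^*$ tends to
\begin{multline*}
\int_0^x(\ln\varrho-c\varrho t)\,dt+M\ln\lambda-c(1+x+M)+\int_x^{pE}\Big(\lambda p\ln\frac\varrho\lambda-c\varrho t\Big)dt-c\lambda p^2(E+1)\\
=K(x)+\lambda p^2B(\sigma,a).
\end{multline*}
Here $K(x)>-0.218$, $B(\sigma,a)>0.000514$ and $\lambda p^2>427$, so the limit is positive.
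\end{proof}

By Theorems~\ref{thm:ub} and~\ref{thm:lb}, the tight competitive ratio of WSRPT is $1.2259$ to four decimals.

\end{document}
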